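\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,natbib,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{The Prior and Posterior behind Kernel Density Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A kernel density estimator, used as a prediction rule, generates a random probability measure whose law given the data serves as a posterior. We determine when this measure has a density, how smooth the density is, and when the credible sets are valid. For regularly varying bandwidths $h_m$ of negative index and any kernel on $\R^d$ with a finite mean, the measure is absolutely continuous if $\sum_m m^{-2}h_m^{-d}$ converges and is singular otherwise. The rate $m^{-1/(2\beta+d)}$, traditionally chosen to estimate a density of smoothness $\beta$, generates random densities of smoothness exactly $\beta$. With a data-driven bandwidth, the posterior contracts at the minimax supremum-norm rate over all H\"older classes of order at most two. It also satisfies a local Bernstein--von Mises theorem, with variance $1+d/(2\beta)$ times the sampling variance regardless of the kernel. The excess equals the squared bias at the bandwidth that is optimal for the posterior mean. As a result, 95\% credible intervals are asymptotically valid without undersmoothing or bias correction. Uninflated credible bands are valid at the minimax width.
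\end{abstract}

\section{Introduction}\label{sec-intro}

In predictive Bayesian inference one extends the data $X_{1:n}$ to an infinite sequence by sampling repeatedly from a prediction rule. If the predictive distributions converge to a random measure $P$, the law of $P$ given $X_{1:n}$ takes the place of a posterior \citep{fong2023,fortini2025}. No model is ever written down. To use a rule in this way, one therefore has to find out what it assumes about the unknown distribution, and whether the uncertainty it reports is correct. The latter can fail even for finite-dimensional parameters \citep{wang2026}.

We answer both questions for the kernel density estimator (KDE). Let $k$ be a probability density on $\R^d$ and let $h_m>0$ be bandwidths. Write $[H]_h(x)=h^{-d}H(x/h)$ for any function $H$, and put $k_m=[k]_{h_m}$. For $m\ge n$, the \emph{KDE process} draws $X_{m+1}$ from $p_m$, and the \emph{recursive process}, built on the estimator of \citet{wolverton1969}, draws $\tilde X_{m+1}$ from $\tilde p_m$, where
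\begin{align}\label{eq-rule}
p_m(x)=\frac1m\sum_{i=1}^m k_m(x-X_i),\qquad
\tilde p_m(x)=\frac1m\sum_{i=1}^m k_i(x-\tilde X_i).
\end{align}

\citet{west1991} showed that most kernel rules have no exact Bayesian model behind them. \citet{battiston2025} nevertheless obtained a limit $P$ for the recursive process when the bandwidths decay very quickly. \citet{hilbert2026}, which is our starting point, proved almost sure weak convergence of both processes for polynomially decaying bandwidths, and compact support of the KDE limit under a moment condition. \citet{christensen2026} proved absolute continuity of the KDE limit for the Gaussian kernel on the line, and used it to compute credible intervals. They conjectured that absolute continuity holds for other kernels and left convergence in total variation open. They also showed that the Gaussian KDE is not almost conditionally identically distributed, so the general criteria of \citet{berti2013} and \citet{battiston2026} do not apply. Contraction results exist for other predictive schemes \citep{bariletto2026}, but we know of no contraction rate or coverage theorem for the density generated by \eqref{eq-rule}.

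We first give a necessary and sufficient condition for the limit of either process to have a density, and for that density to lie in a given Sobolev space. This settles the conjecture and the open problem just mentioned, in every dimension. We then develop the frequentist theory of the KDE posterior: adaptive minimax contraction, a Gaussian process limit, and the coverage of credible intervals and bands. The intervals are wider than intervals based on the sampling variance by a factor that depends only on the dimension and the decay exponent of the bandwidth, and this factor compensates for the smoothing bias.

Several ingredients come from earlier work. Our basic martingale is the inverse Fourier transform of the one in \citet{hilbert2026}. Its representation through independent Bernoulli variables is familiar from urns with infinitely many colours \citep{bandyopadhyay2017}, and Sobolev-valued martingales were used for predictive inference by \citet{fong2024}. \citet{benjamini2009} found a transition to absolute continuity for branching random walks with shrinking steps on a regular tree. \citet{yang2017} analysed coverage in Gaussian process regression through an equivalent kernel. The relation between bias and variance at an optimal bandwidth was used for frequentist intervals by \citet{armstrong2020}, and the normal inequality in Section~\ref{sec-cover} appears in \citet{kaplan2025}.

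\section{Kernel Density Posterior}\label{sec-main}

Throughout, $\int|y|k(y)\,dy<\infty$, and the bandwidths are regularly varying with index $-\delta<0$, meaning that $h_{\lfloor tm\rfloor}/h_m\to t^{-\delta}$ for every $t>0$. The processes start from arbitrary points $X_{1:n}$. The choice $n=1$, $X_1=0$ gives the priors of \citet{hilbert2026}. We write $P$ for the almost sure weak limit of the predictive distributions, and $H^s$ for the $L^2$ Sobolev space on $\R^d$.

\begin{theorem}[Existence and smoothness of the density]\label{thm-dich}
Let $\mathcal S(s)=\sum_m m^{-2}h_m^{-d-2s}$ for $s\ge0$. The following hold for both the KDE process and the recursive process.
\begin{enumerate}[(i)]
\item If $\mathcal S(0)<\infty$, then almost surely $P$ has a density $f$ and the predictive distributions converge to $P$ in total variation.
\item If $\mathcal S(0)=\infty$, then $P$ is almost surely singular with respect to Lebesgue measure.
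\item The probability that $P$ has a density in $H^s$ is one if $\mathcal S(s)<\infty$ and zero if $\mathcal S(s)=\infty$.
\end{enumerate}
\end{theorem}

The consistency condition $mh_m^d\to\infty$ is thus not enough for a density: $h_m^d\sim(\log m)/m$ gives a singular limit. For $h_m=cm^{-\delta}$ a density exists exactly when $\delta d<1$. In particular, the absolute continuity theorem of \citet{christensen2026}, whose statement puts no upper bound on $\delta$, must be read with $\delta<1$. If $\delta=1/(2\beta+d)$, then $f\in H^s$ exactly when $s<\beta$. This is so even for a discontinuous kernel.

The remaining theorems concern the KDE process under the assumptions
\begin{align}\label{eq-standing}
\begin{gathered}
h_m=h\,(m/n)^{-\delta},\qquad \delta=\frac1{2\beta+d},\qquad\beta>0,\\
\int yk(y)\,dy=0,\qquad k(y)\le C(1+|y|)^{-d-3}.
\end{gathered}
\end{align}
The initial bandwidth $h$ may depend on $X_{1:n}$. Let $\Pi_n$ be the law of $f$ given $X_{1:n}$, and let $f_n$ be its mean. We will see that $f_n$ is a kernel estimator with bandwidth $h$, but its kernel is in general not $k$. If $\phi$ is the characteristic function of $k$, the kernel of $f_n$ converges to the density $g$ with characteristic function
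\begin{align}\label{eq-psi}
\psi(\xi)=\exp\Big(\int_1^\infty\{\phi(t^{-\delta}\xi)-1\}\frac{dt}t\Big).
\end{align}
The covariance matrix of $g$ is that of $k$ divided by $2\delta$. For $\delta=1/5$ this accounts for the extra smoothing that \citet{christensen2026} observed numerically.

Now let the data be independent with density $f_*$. For $0<s\le2$, let $\mathcal H(s,L)$ be the class of densities that are bounded by $L$ and satisfy
\[
|f_*(x+y)-f_*(x)-y^T\nabla f_*(x)|\le L|y|^s\qquad(x,y\in\R^d),
\]
where the gradient term is omitted if $s\le1$.

\begin{theorem}[H\"older smoothness and adaptive contraction]\label{thm-rate}
Assume \eqref{eq-standing}. For any data, $f$ almost surely has a version that lies in the H\"older space $C^r(\R^d)$ for every $r<\beta$. Moreover, for each $L$ there are a data-driven bandwidth $h$ and a constant $C$ such that, for every $s\in(0,2]$,
\[
\sup_{f_*\in\mathcal H(s,L)}\E_{f_*}\Pi_n\Big(\|f-f_*\|_\infty>C(\log n/n)^{s/(2s+d)}\Big)\to0 .
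\]
\end{theorem}

This is the minimax rate, including the logarithm; see \citet{gine2016}. To describe the shape of the posterior we fix a compact cube $D$ and a point $x\in D$, and assume
\begin{align}\label{eq-freq}
\begin{gathered}
f_*\in\mathcal H(s,L),\qquad \min_Df_*\ge c_*>0,\\
h/b\to1\text{ in probability},\qquad b\to0,\qquad nb^d/\log n\to\infty,
\end{gathered}
\end{align}
where $b=b_n$ is deterministic. This allows plug-in bandwidths. The density $f_*$ may change with $n$ while $s,L,c_*$ stay fixed, so the conclusions below are uniform in $f_*$. Define
\begin{gather*}
\sigma_n^2(x)=\frac{f_*(x)\|g\|_2^2}{nb^d},\qquad B_n=[g]_b*f_*-f_*,\qquad
\omega_n=\{2d\log(1/b)\}^{1/2}\max_D\sigma_n,\\
\kappa^2=\frac1{1-\delta d}=1+\frac d{2\beta}.
\end{gather*}
Here $\sigma_n^2$ and $B_n$ are the asymptotic sampling variance and bias of $f_n$.

\begin{theorem}[Bernstein--von Mises theorem]\label{thm-bvm}
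Assume \eqref{eq-standing} and \eqref{eq-freq}. The following hold under $\Pi_n$, in probability over the data.
\begin{enumerate}[(i)]
\item The process $u\mapsto(f-f_n)(x+hu)/\sigma_n(x)$ converges in law, for the topology of locally uniform convergence, to the centred stationary Gaussian process with covariance function
\[
\mathcal C(w)=\frac1{\|g\|_2^2}\int_1^\infty t^{\delta d-2}\int g(y)\,g(y+t^\delta w)\,dy\,dt .
\]
In particular $\{f(x)-f_n(x)\}/\sigma_n(x)$ converges in law to $N(0,\kappa^2)$.
\item $\max_D|f-f_n|/\omega_n\to\kappa$ in probability.
\end{enumerate}
\end{theorem}

Fix $\alpha\in(0,1)$ and put $z=\Phi^{-1}(1-\alpha/2)$. The \emph{credible interval} runs between the $\alpha/2$ and $1-\alpha/2$ posterior quantiles of $f(x)$. The \emph{credible band} is $f_n\pm R_n$ on $D$, where $R_n$ is the $1-\alpha$ posterior quantile of $\max_D|f-f_n|$.

\begin{theorem}[Frequentist coverage]\label{thm-cover}
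Assume \eqref{eq-standing} and \eqref{eq-freq}.
\begin{enumerate}[(i)]
\item If $nb^{2s+d}=O(1)$, the credible interval contains $f_*(x)$ with probability
\[
\Phi(\kappa z-\rho_n)+\Phi(\kappa z+\rho_n)-1+o(1),\qquad \rho_n=B_n(x)/\sigma_n(x).
\]
\item Let $\beta\le s$ and $z\ge\sqrt3$, which includes all levels $1-\alpha\ge0.917$. Suppose $|B_n(x)|\le\{A+o(1)\}b^s$ for a constant $A>0$. If $b$ is at most the minimizer of the mean squared error bound $A^2b^{2s}+\sigma_n^2(x)$, then the credible interval has coverage at least $1-\alpha-o(1)$.
\item If $nb^{2s+d}=O(\log n)$ and $\limsup\max_D|B_n|/\omega_n<\kappa-1$, then the credible band contains $f_*$ on all of $D$ with probability tending to one.
\end{enumerate}
\end{theorem}

The constant $A=L\int|y|^sg(y)\,dy$ serves for the whole class $\mathcal H(s,L)$. Part (iii) therefore applies whenever $b\asymp n^{-1/(2s+d)}$. It also applies to $b=c(\log n/n)^{1/(2s+d)}$ with $c$ small enough, and then the width of the band has minimax order. If $\beta=s$ and the bias bound is attained, then $B_n(x)^2\sim(\kappa^2-1)\sigma_n^2(x)$ at the optimal bandwidth. The asymptotic posterior variance $\kappa^2\sigma_n^2(x)$ is then the full asymptotic mean squared error of the posterior mean.

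The bandwidth has to be tuned for $g$ and not for $k$. For an explicit example, take $d=1$, $\delta=1/5$ and $k(y)=e^{-|y|}/2$, and let $f_*$ have a bounded continuous second derivative with $f_*''(x)\ne0$. Then $\psi(\xi)=(1+\xi^2)^{-5/2}$, so $g$ is a Mat\'ern kernel with $\|g\|_2^2=35/256$, while $\|k\|_2^2=1/4$. The bandwidth that minimizes the asymptotic mean squared error of the original KDE gives $|\rho_n|\to\frac54\|k\|_2/\|g\|_2\approx1.69$, and the 95\% interval has limiting coverage of about 69\%. Multiplying that bandwidth by $(7/80)^{1/5}\approx0.61$ gives the optimum for $f_n$. Then $|\rho_n|\to1/2$ and the limiting coverage is 95.1\%. This last figure is the same for every kernel.

\section{Proofs}\label{sec-proof}

\subsection{Notation}

Let $\F_m=\sigma(X_{1:m})$, let $\mu_m$ be the empirical measure of $X_{1:m}$, and let $\hat H(\xi)=\int e^{i\xi^Tx}H(x)\,dx$. For a random function $F$ put $\langle F\rangle_q=(\E\|F\|_q^q)^{1/q}$. Constants $c,C>0$ may change from line to line. Potter's bounds \citep[Theorem 1.5.6]{bingham1987} state that for every $\eta>0$ there is a $C$ with
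\begin{align}\label{eq-potter}
C^{-1}(j/m)^{-\delta-\eta}\le h_j/h_m\le C(j/m)^{-\delta+\eta}\qquad(j\ge m\ge1).
\end{align}
Wiener's Tauberian theorem states that $\{v*g:v\in L^1\}$ is dense in $L^1$ whenever $\hat g$ has no zeros. By \eqref{eq-psi} it applies to our $g$. Lemmas~\ref{lem-kernel} and~\ref{lem-moment} are in the Appendix.

\subsection{A martingale of densities}

Take independent variables $I_j\sim\mathrm{Bernoulli}\{1/(j+1)\}$ and $Y_j\sim k$. The series $\sum_{j\ge m}I_jh_jY_j$ converges absolutely almost surely. Since some $I_j$ equals one almost surely, the sum has a density, which we write as $\gamma_m=[g_m]_{h_m}$. Conditioning on $I_m$ gives
\begin{align}\label{eq-gamma}
\gamma_m=\frac m{m+1}\gamma_{m+1}+\frac1{m+1}k_m*\gamma_{m+1}.
\end{align}
For the KDE process set $\nu_m=\mu_m$ and $G_m=\gamma_{m+1}$. For the recursive process we drop the tildes, define $\gamma_m$ with $h_{j+1}$ in place of $h_j$, so that \eqref{eq-gamma} holds with $k_{m+1}$ in place of $k_m$, and set $\nu_m=p_m$ and $G_m=k_{m+1}*\gamma_{m+1}$. In both cases \eqref{eq-gamma} shows that the densities $f_m=\nu_m*\gamma_m$ satisfy
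\begin{align}\label{eq-mart}
f_{m+1}-f_m=\frac1{m+1}\big\{G_m(\cdot-X_{m+1})-G_m*p_m\big\},
\end{align}
so they form a martingale. Write $G_m=[\bar g_m]_{h_m}$. As $h_{m+1}/h_m\to1$, the bounds of Lemma~\ref{lem-kernel}(a) hold for $\bar g_m$ as well as $g_m$. Since $\|\gamma_m-\gamma_{m+1}\|_1\le2/(m+1)$ and $\|k_m-k_{m+1}\|_1\to0$, we also have
\begin{align}\label{eq-close}
\|G_m*p_m-k_m*f_m\|_1\to0\quad\text{uniformly over sample paths}.
\end{align}

The nonnegative martingale $\int|x|f_m(x)\,dx$ is almost surely bounded, and the bounded martingales $\hat f_m(\xi)$ converge at all rational $\xi$. Hence $f_m$ converges weakly almost surely to a probability measure $P$, and $\E[P\mid\F_m]$ has density $f_m$. The $1$-Wasserstein distance between $p_m$ and $f_m$ is at most $Ch_m$, so $P$ is also the limit of the predictive distributions.

\subsection{Densities and convergence in total variation}

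Suppose $\mathcal S(s)<\infty$. Then $d+2s\le1/\delta$ by \eqref{eq-potter}, so we can choose $a<1/\delta$ with $2a>d+2s$. Lemma~\ref{lem-kernel} gives $f_n\in H^s$ and
\[
\|G_m\|_{H^s}^2\le C\int(1+|\xi|)^{2s}(1+h_m|\xi|)^{-2a}\,d\xi\le Ch_m^{-d-2s}.
\]
By \eqref{eq-mart}, $f_m$ is an $L^2$-bounded martingale in the Hilbert space $H^s$. It converges almost surely in $H^s$, and its limit $f$ is a density of $P$. This is the first half of Theorem~\ref{thm-dich}(iii).

Take $s=0$. Scheff\'e's lemma gives $\|f_m-f\|_1\to0$ almost surely. Given a density $H$ and $\eta>0$, Wiener's theorem provides $v\in L^1$ with $\|H-v*g\|_1<\eta$, and hence $|\int v-1|<\eta$. For large $m$, Lemma~\ref{lem-kernel}(b) gives
\[
\big\|[H]_{h_m}*\nu_m-[v]_{h_m}*f_m\big\|_1\le\|H-v*g_m\|_1<\eta ,
\]
while $[v]_{h_m}*f_m\to f\int v$ in $L^1$. As $\eta$ is arbitrary, $[H]_{h_m}*\nu_m\to f$ in $L^1$. For the KDE process, the choice $H=k$ yields $\|p_m-f\|_1\to0$. For the recursive process, choose $H=[k]_t$ and note that
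\[
\big\|p_m-[k]_{th_m}*p_m\big\|_1\le\max_{i\le m}\big\|k-[k]_{th_m/h_i}*k\big\|_1 .
\]
Since $h_m/h_i\le C$, the right side tends to zero as $t\to0$, uniformly in $m$. This proves Theorem~\ref{thm-dich}(i).

\subsection{Singularity}

Suppose $\mathcal S(0)=\infty$, and let $\Lambda$ be the product of $\bP$ and Lebesgue measure. For almost every $x$, $f_m(x)$ is a nonnegative martingale. Its limit $f_\infty$ belongs to $L^1(\Lambda)$ by Fatou's lemma. We show that $f_\infty=0$, because the martingale fluctuates too much to settle at a positive value.

Put $a_m=\E[e^{-\{f_{m+1}(x)-f_m(x)\}}\mid\F_m]-1\ge0$. Telescoping gives $\sum_m\E[e^{-f_m(x)}a_m]\le1$, so
\begin{align}\label{eq-summable}
\sum_ma_m<\infty\qquad\Lambda\text{-almost everywhere}.
\end{align}
To bound $a_m$ below, let $U=G_m(x-X_{m+1})/(m+1)$ and $u=\E[U\mid\F_m]$. The inequalities $e^u\ge1+u$ and $e^{-t}\ge1-t+t\min(t,1)/3$, for $t\ge0$, give
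\[
1+a_m=e^u\,\E[e^{-U}\mid\F_m]\ge1-u^2+\tfrac13\E[U\min(U,1)\mid\F_m].
\]
For $0<\theta<1$ let $G_m'=G_m1\{G_m\ge\theta h_m^{-d}\}$. It follows that
\begin{align}\label{eq-alower}
a_m\ge\frac\theta3\,w_m\,G_m'*p_m-\frac{(G_m*p_m)^2}{m^2},\qquad
w_m=\frac1{m+1}\min\Big\{1,\frac1{(m+1)h_m^d}\Big\}.
\end{align}
The series $\sum w_m$ diverges. Otherwise its sums over $[m,2m]$ would tend to zero, so $mh_m^d\to\infty$ by \eqref{eq-potter}. Then $w_m=(m+1)^{-2}h_m^{-d}$ eventually, contrary to $\mathcal S(0)=\infty$.

If $\Lambda(f_\infty>0)>0$, then by \eqref{eq-summable} there are $\eta>0$ and a set $E$, with $0<\Lambda(E)<\infty$, on which $f_\infty\ge2\eta$ and $\sum a_m\le1/\eta$. By dominated convergence,
\[
(f_\infty-k_m*f_m)^+\le|f_\infty-k_m*f_\infty|+k_m*(f_\infty-f_m)^+\to0\quad\text{in }L^1(\Lambda).
\]
The first moment bound on $\bar g_m$ gives $\|G_m-G_m'\|_1\le C(\theta R^d+1/R)$ for all $R>0$. Together with \eqref{eq-close}, these facts let us fix $\theta$ so that, for all large $m$,
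\[
\int(f_\infty-G_m'*p_m)^+\,d\Lambda\le\eta\Lambda(E)/4 .
\]
Also $\int G_m*p_m\,d\Lambda=1$. By Markov's inequality, the bounds $G_m'*p_m\ge\eta$ and $G_m*p_m\le4/\Lambda(E)$ hold together on at least half of $E$. Using \eqref{eq-alower} there and $a_m\ge0$ elsewhere, we get $\int_Ea_m\,d\Lambda\ge cw_m-Cm^{-2}$. This is not summable, which contradicts the choice of $E$.

Thus $f_\infty=0$. Let $f_{\rm ac}$ be a jointly measurable density of the absolutely continuous part of $P$. Since $\E[P\mid\F_m]$ has density $f_m$, we have $\E[f_{\rm ac}(x)\mid\F_m]\le f_m(x)$ almost everywhere. Letting $m\to\infty$ gives $f_{\rm ac}\le f_\infty=0$, which is Theorem~\ref{thm-dich}(ii).

\subsection{Sharpness of the Sobolev index}

Suppose $\mathcal S(s)=\infty$, and put $V(\xi)=|\hat f_n(\xi)|^2+\sum_{m\ge n}(m+1)^{-2}|\hat G_m(\xi)|^2$. This function is bounded and vanishes at infinity. By \eqref{eq-mart},
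\begin{align}\label{eq-energy}
\E|\hat P(\xi)|^2=|\hat f_n(\xi)|^2+\sum_{m\ge n}\frac{|\hat G_m(\xi)|^2}{(m+1)^2}\big\{1-\E|\hat p_m(\xi)|^2\big\},
\end{align}
and likewise $\E|\hat f_m(\xi)|^2\le V(\xi)$. The increments of $\hat f_m(\xi)$ are bounded by $2|\hat G_m(\xi)|/(m+1)$, so Burkholder's inequality gives $\E|\hat P(\xi)|^4\le CV(\xi)^2$.

By the first moment bounds there is $t>0$ such that $|\hat\gamma_m(\xi)|\ge1/2$ and $|\hat G_m(\xi)|\ge1/2$ whenever $h_m|\xi|\le t$. In that range $|\hat p_m|\le|\hat\nu_m|\le2|\hat f_m|$, so $\E|\hat p_m(\xi)|^2\le4V(\xi)$. When $h_m|\xi|>t$,
\[
|\hat p_m(\xi)|\le\max_{i\le m}|\phi(h_i\xi)|\le\sup_{|y|\ge t/C}|\phi(y)|<1 .
\]
Choose $R_0$ with $V(\xi)\le1/8$ for $|\xi|\ge R_0$. Then \eqref{eq-energy} gives $\E|\hat P(\xi)|^2\ge cV(\xi)$ for such $\xi$. Moreover $\int|\xi|^{2s}V(\xi)\,d\xi\ge c\sum_{m\ge n}m^{-2}h_m^{-d-2s}=\infty$.

Let $J_R=\int_{R_0\le|\xi|\le R}|\xi|^{2s}|\hat P(\xi)|^2\,d\xi$. We have $\E J_R\to\infty$ as $R\to\infty$, and $\E J_R^2\le C(\E J_R)^2$ by Minkowski's inequality. The Paley--Zygmund inequality yields $\bP(P\notin H^s)\ge c$. Although $R_0$ depends on the starting configuration, $c$ depends on neither $n$ nor $X_{1:n}$. Hence $\bP(P\notin H^s\mid\F_m)\ge c$ for all $m$, and L\'evy's zero--one law completes the proof of Theorem~\ref{thm-dich}.

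\subsection{H\"older smoothness and contraction}

From now on we assume \eqref{eq-standing}. The density $g_m$ then depends only on $k$, $\delta$ and $m$. Let $k^*(y)=(1+|y|)^{-d-3}$. Since $k^*(y-y')\ge k^*(y)k^*(y')$, Jensen's inequality and the first moment bound give $k^**g_m\ge ck^*$. Therefore $k\le Ck^**g_m$, so $p_m\le C[k^*]_{h_m}*f_m$ and
\begin{align}\label{eq-compare}
\|p_m\|_q\le C\|f_m\|_q\qquad(1\le q\le\infty).
\end{align}

Fix a noninteger $r\in(0,\beta)$ and choose $a\in(2r+d,1/\delta)$. As $a\delta<1$, we have $m(1+h_m|\xi|)^a\ge n(1+h|\xi|)^a$ for $m\ge n$. By Lemma~\ref{lem-kernel}(a), the functions $H_m=c\gamma_m/m$, $m>n$, satisfy the hypothesis of Lemma~\ref{lem-moment}, and the martingale in that lemma is $c(f_M-f_n)$.

Condition on the data. Let $q\ge2$ and $A_M=\max\{1,\max_{n\le m\le M}\langle f_m\rangle_q\}$, which is finite because each $\gamma_m$ is bounded. Since $\langle f_m\rangle_1=1$, interpolation and \eqref{eq-compare} give $\langle p_m\rangle_{q/2}\le CA_M$ for $m\le M$. With $\eps=(nh^d)^{-1/2}$, Lemma~\ref{lem-moment}(b) yields
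\[
A_M\le1+\|f_n\|_\infty+C\eps\{q(A_M+q\eps^2)\}^{1/2}.
\]
Thus $A_M\le C(1+\|f_n\|_\infty+q\eps^2)$ for all $M$. Lemma~\ref{lem-moment}(c) now gives, for $q\ge q_0$,
\begin{align}\label{eq-conc}
\Big(\E\sup_{m\ge n}\big\|(f_m-f_n)(h\,\cdot)\big\|_{C^r}^q\Big)^{1/q}
\le Ch^{-d/q}\eps\big\{q(1+\|f_n\|_\infty+q\eps^2)\big\}^{1/2},
\end{align}
where $C$ and $q_0$ do not depend on $n$, $h$ or the data. Also $f_n\in C^r$, because $r<a-d$. The sequence $f_m$ is therefore almost surely bounded in $C^r$. As it converges in $L^2$, it converges uniformly to a version of $f$, and \eqref{eq-conc} holds for $f-f_n$ too. This proves the first claim of Theorem~\ref{thm-rate}.

For the second claim we use Lepski's method \citep[see][Chapter 8]{gine2016}. Let $h$ range over the $O(\log n)$ numbers $2^{-j}\le1$ with $nh^d\ge\log n$. Write $f_{n,h}=[g_n]_h*\mu_n$ and $e(h)=\{\log n/(nh^d)\}^{1/2}$. Apply Lemma~\ref{lem-moment}(c) to the independent sample, with $H_m=c[g_n]_h/n$ for $m\le n$ and $q=\log n$. Here $h^{-d/q}$ and $q\eps^2$ are bounded. By Markov's inequality and Lemma~\ref{lem-kernel}(c), there is $C_0$, not depending on $s$, such that with probability $1-O(\log n/n)$, for all these $h$,
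\[
\|f_{n,h}-[g_n]_h*f_*\|_\infty\le C_0e(h),\qquad\|[g_n]_h*f_*-f_*\|_\infty\le C_0h^s .
\]
Select the largest $h$ such that $\|f_{n,h}-f_{n,h'}\|_\infty\le4C_0e(h')$ for all grid values $h'\le h$. Let $h_*$ be the largest grid value with $h_*^s\le e(h_*)$. On the event above $h\ge h_*$, and so
\[
\|f_{n,h}-f_*\|_\infty\le6C_0e(h_*)\le C(\log n/n)^{s/(2s+d)} .
\]
In particular $\|f_n\|_\infty\le L+1$ for large $n$. Then \eqref{eq-conc} with $q=\log n$ gives $\Pi_n\{\|f-f_n\|_\infty>Ce(h)\}\le1/n$. Since $e(h)\le e(h_*)$, Theorem~\ref{thm-rate} follows.

\subsection{Sampling behaviour of the posterior mean}\label{sec-sampling}

Assume \eqref{eq-freq}. In this subsection $\eps=(nb^d)^{-1/2}$ and $\ell=\log(1/b)$, so that $\ell\eps^2\to0$. For $t\in[1/2,2]$ define $T_t=\eps^{-1}([g_n]_{tb}*\mu_n-[g_n]_{tb}*f_*)$. Lemma~\ref{lem-kernel}(a) gives, for some $\theta>0$ and $a'>d$,
\[
|\hat g_n(t\xi)-\hat g_n(t'\xi)|\le C\min\{|t-t'||\xi|,(1+|\xi|)^{-a}\}\le C|t-t'|^\theta(1+|\xi|)^{-a'} .
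\]
So Lemma~\ref{lem-moment} applies to the differences $T_t-T_{t'}$. Part (a) with \eqref{eq-pinelis} for fixed $q$, and part (c) for $q=\ell$, give
\begin{align*}
\big(\E|T_t(x)-T_{t'}(x)|^q\big)^{1/q}&\le C_q|t-t'|^\theta,\\
\big(\E\|T_t-T_{t'}\|_\infty^\ell\big)^{1/\ell}&\le C\sqrt\ell\,|t-t'|^\theta .
\end{align*}
Take $q\ge2/\theta$. Dyadic chaining in $t$ bounds the expected suprema over $|t-1|\le\eta$ of $|T_t(x)-T_1(x)|$ and $\|T_t-T_1\|_\infty$ by $C\eta^\theta$ and $C\sqrt\ell\,\eta^\theta$. For the bias, $g_n$ and $g$ have mean zero, so by Lemma~\ref{lem-kernel}(c)
\[
\|[g_n]_h*f_*-[g]_b*f_*\|_\infty\le Lb^s\int|y|^s\big|[g_n]_{h/b}(y)-g(y)\big|\,dy=o_P(b^s).
\]
Consequently
\begin{align}\label{eq-expand}
f_n-f_*=B_n+\eps T_1+o_P(b^s)+
\begin{cases}o_P(\eps)&\text{at }x,\\ o_P(\eps\sqrt\ell)&\text{uniformly on }\R^d.\end{cases}
\end{align}
Lemma~\ref{lem-moment}(c) also gives $\|T_1(b\,\cdot)\|_{C^r}=O_P(\sqrt\ell)$ for $0<r<\min(1,\beta)$. In particular $\|f_n-f_*\|_\infty\to0$ in probability.

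The variable $T_1(y)$ is a sum of independent centred terms bounded by $C\eps$, and its variance is $f_*(y)\|g\|_2^2+o(1)$ uniformly in $y$. Hence
\begin{align}\label{eq-sampling}
\eps T_1(x)/\sigma_n(x)\to N(0,1)\text{ in law},\qquad\eps\max_D|T_1|\le\{1+o_P(1)\}\omega_n .
\end{align}
The first statement is Lindeberg's theorem. For the second, Bernstein's inequality and a union bound give the estimate on a grid of mesh $\eta b$ in $D$. The $C^r$ bound shows that passing from the grid to $D$ changes $\max|T_1|$ by at most $\eta^rO_P(\sqrt\ell)$, and $\eta$ is arbitrary.

\subsection{The Gaussian limit}

By Section~\ref{sec-sampling}, it suffices to prove Theorem~\ref{thm-bvm} along deterministic sequences of data with $h/b\to1$ and $\|f_n-f_*\|_\infty\to0$. Now let $\eps=(nh^d)^{-1/2}$ and $\ell=\log(1/h)$. By \eqref{eq-conc} with $q=\ell$, there are $\eta_n\to0$ such that the stopping time
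\[
\tau=\inf\{m\ge n:\|f_m-f_*\|_\infty>\eta_n\}
\]
is infinite with probability tending to one. Put $\Delta_m=\eps^{-1}(f_{m+1}-f_m)1\{m<\tau\}$ and $S=\sum_{m\ge n}\Delta_m$. Then $S=(f-f_n)/\eps$ on $\{\tau=\infty\}$, and $\|\Delta_m\|_\infty\le C\eps$. By \eqref{eq-compare}, $\|p_m\|_\infty\le C$ for $m<\tau$.

We claim that, uniformly over sample paths and over $H$ in any compact subset of $L^1$,
\begin{align}\label{eq-taub}
\sup_{n\le m<\tau}\Big\|[H]_{h_m}*p_m-f_*\int H\Big\|_\infty\to0 .
\end{align}
The left side is Lipschitz in $H\in L^1$, uniformly in $n$. By Wiener's theorem it is enough to treat a single $H=v*g$. In that case $[H]_{h_m}*p_m$ differs from $[v*g_m]_{h_m}*p_m=[v*k]_{h_m}*f_m$ by at most $C\|v\|_1\|g-g_m\|_1$. Replacing $f_m$ by $f_*$ costs at most $\|v\|_1\eta_n$. Finally $[v*k]_{h_m}*f_*-f_*\int v\to0$ uniformly, as $\mathcal H(s,L)$ is bounded and uniformly equicontinuous. This proves \eqref{eq-taub}.

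For fixed $w$, equation \eqref{eq-mart} shows that the predictable covariation of $S(y)$ and $S(y+hw)$ is
\[
\sum_{n\le m<\tau}\frac{n\,(m/n)^{\delta d}}{(m+1)^2}\,\big([K_m]_{h_m}*p_m\big)(y)+O(h^d),\qquad
K_m=\bar g_m(\cdot)\,\bar g_m\{\cdot+(m/n)^\delta w\}.
\]
The terms with $m>Tn$ contribute $O(T^{\delta d-1})$. For the others we use $\bar g_m\to g$ in $L^2$, and apply \eqref{eq-taub} to the compact family $\{g(\cdot)g(\cdot+t^\delta w):1\le t\le T\}$. What remains is a Riemann sum. Letting $T\to\infty$, we find that on $\{\tau=\infty\}$ the covariation equals
\begin{align}\label{eq-cov}
f_*(y)\|g\|_2^2\,\mathcal C(w)+o(1),
\end{align}
uniformly in $y$ and over sample paths. For $w=0$, \eqref{eq-cov} is an upper bound on every sample path, and $\mathcal C(0)=\int_1^\infty t^{\delta d-2}\,dt=\kappa^2$.

A martingale array whose increments tend to zero uniformly, and whose predictable covariation converges in probability to a constant, is asymptotically normal \citep[Corollary 3.1]{hall1980}. This gives the finite-dimensional limits in Theorem~\ref{thm-bvm}(i).

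For tightness, let $|u-u'|\le1$ and consider the functions $H_m(\cdot+hu)-H_m(\cdot+hu')$, with $H_m=\gamma_m/m$. By \eqref{eq-fourier}, both the sum of their squared $L^2$ norms and the largest of their supremum norms are at most
\[
C\int\frac{\min(1,h|\xi||u-u'|)}{n(1+h|\xi|)^a}\,d\xi\le C\eps^2|u-u'|^\theta,\qquad0<\theta<\min(1,a-d).
\]
As $p_m$ is bounded before $\tau$, \eqref{eq-pinelis} gives $\E|S(x+hu)-S(x+hu')|^q\le C_q|u-u'|^{\theta q/2}$. Kolmogorov's criterion with $q>2d/\theta$ completes the proof of part (i).

\subsection{The largest posterior fluctuation}

Let $v^2=\kappa^2\|g\|_2^2\max_Df_*$. For Theorem~\ref{thm-bvm}(ii) we must show that $\max_D|S|/\{v(2d\ell)^{1/2}\}\to1$ in probability. The upper bound follows from the grid argument for \eqref{eq-sampling}, using \eqref{eq-conc}, \eqref{eq-cov} and the martingale form of Bernstein's inequality \citep{freedman1975}.

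The lower bound is a truncated second moment argument. Choose points $x_1,\dots,x_N\in D$ within $1/\ell$ of a maximizer of $f_*$ on $D$, at mutual distances at least $h\ell^2$, with $\log N\sim d\ell$. For $i\ne j$, every $y$ is at distance at least $h\ell^2/2$ from $x_i$ or from $x_j$. Since the $\bar g_m$ are uniformly bounded and have bounded first moments, $\int G_m(x_i-y)G_m(x_j-y)\,dy\le Ch_m^{-d}\ell^{-2}$. Hence, on every sample path,
\begin{align}\label{eq-cross}
\sum_m\E\big[|\Delta_m(x_i)\Delta_m(x_j)|\mid\F_m\big]\le C(\ell^{-2}+h^d)=o(1/\ell).
\end{align}

Let $Q_i$ be the predictable variation of $S(x_i)$. By \eqref{eq-cov} there is a deterministic $v_+^2=v^2+o(1)$ with $Q_i\le v_+^2$ always, and $\max_i(v_+^2-Q_i)=o(1)$ on $\{\tau=\infty\}$. Append one more martingale step by setting $S_i=S(x_i)+(v_+^2-Q_i)^{1/2}\zeta_i$, with new independent standard normal variables $\zeta_i$. This changes the maximum by $o_P(\sqrt\ell)$.

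Let $\Psi_i(\lambda)$ be the sum of the conditional cumulant generating functions of the steps of $S_i$, and put $\cE_i(\lambda)=\exp\{\lambda S_i-\Psi_i(\lambda)\}$. For $\lambda=O(\sqrt\ell)$ we have $\lambda\eps\to0$, so $\Psi_i(\lambda)=\{1+o(1)\}\lambda^2v^2/2$ uniformly in $i$ and over sample paths. The corresponding exponential martingale is bounded in $L^2$, so $\E\cE_i(\lambda)=1$. If $U,U'$ are centred and bounded by $C\eps$, then $\E e^{\lambda U}\ge1$ and $\E e^{\lambda U'}\ge1$, whence
\[
\frac{\E e^{\lambda(U+U')}}{\E e^{\lambda U}\,\E e^{\lambda U'}}\le1+\E\big|(e^{\lambda U}-1)(e^{\lambda U'}-1)\big|\le1+C\lambda^2\E|UU'| .
\]
We apply this conditionally at each step; for the appended step the ratio is one. By \eqref{eq-cross}, $\E[\cE_i(\lambda)\cE_j(\lambda)]\le1+o(1)$ for $i\ne j$.

Fix $\theta,\eta\in(0,1)$ with $(1+2\eta)\theta^2<1$. Take $\lambda=\theta(2\log N)^{1/2}/v$ and
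\[
W_i=\cE_i(\lambda)\,1\{|S_i-\lambda v^2|\le\eta\lambda v^2\}.
\]
Where the indicator vanishes,
\[
\cE_i(\lambda)\le e^{-\{\eta^2/2+o(1)\}\lambda^2v^2}\big[\cE_i\{(1-\eta)\lambda\}+\cE_i\{(1+\eta)\lambda\}\big],
\]
so $\E W_i\to1$ uniformly in $i$. Also $W_i\le N^{(1+2\eta)\theta^2+o(1)}=o(N)$. Therefore $\E\sum_iW_i\sim N$ and $\E(\sum_iW_i)^2\le\{1+o(1)\}N^2$. By the Cauchy--Schwarz inequality, some $W_i$ is positive with probability tending to one, and then $\max_iS_i\ge(1-\eta)\theta v(2\log N)^{1/2}$. Letting $\eta\to0$ and then $\theta\to1$ completes the proof of Theorem~\ref{thm-bvm}.

\subsection{Coverage of credible sets}\label{sec-cover}

By Theorem~\ref{thm-bvm}(i), the credible interval has endpoints $f_n(x)\pm\{\kappa z+o_P(1)\}\sigma_n(x)$. If $nb^{2s+d}=O(1)$ then $b^s=O\{\sigma_n(x)\}$. So \eqref{eq-expand} and \eqref{eq-sampling} show that $\{f_n(x)-f_*(x)\}/\sigma_n(x)-\rho_n$ is asymptotically standard normal. This proves Theorem~\ref{thm-cover}(i).

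In part (ii), the condition on $b$ says that $2sA^2b^{2s}\le d\sigma_n^2(x)$. Hence part (i) applies, and $\limsup\rho_n^2\le d/(2s)\le\kappa^2-1$. The coverage formula decreases in $|\rho_n|$. Writing $\kappa=\cosh u$, it therefore suffices to show that
\[
F(u)=\Phi(z\cosh u-\sinh u)+\Phi(z\cosh u+\sinh u)-1
\]
is at least $F(0)=1-\alpha$ for $u\ge0$. With $t=\tanh u$, the derivative $F'(u)$ has the sign of $zt-\tanh\{zt/(1-t^2)\}$. This is positive if $zt\ge1$. If $zt<1$ it is nonnegative, because $z^{2j}\ge3^j\ge2j+1$ gives
\[
\operatorname{artanh}(zt)=zt\sum_{j\ge0}\frac{z^{2j}t^{2j}}{2j+1}\ge\frac{zt}{1-t^2}.
\]

In part (iii), $nb^{2s+d}=O(\log n)$ implies $\log n=O\{\log(1/b)\}$ and so $b^s=O(\omega_n)$. Then \eqref{eq-expand} and \eqref{eq-sampling} give $\max_D|f_n-f_*|\le\max_D|B_n|+\{1+o_P(1)\}\omega_n$. Theorem~\ref{thm-bvm}(ii) gives $R_n=\{\kappa+o_P(1)\}\omega_n$, which is larger with probability tending to one. This completes the proof of Theorem~\ref{thm-cover}.

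\section{Discussion}\label{sec-conc}

The bandwidth exponent of a KDE acts as a prior statement about smoothness. A frequentist picks the rate $n^{-1/(2\beta+d)}$ in the belief that the density has $\beta$ derivatives, and Theorems~\ref{thm-dich} and~\ref{thm-rate} recover the same $\beta$ from the prediction rule alone. The Gaussian limit in Theorem~\ref{thm-bvm} reflects this too. Its spectral density is proportional to $\int_1^\infty t^{-2}|\psi(t^{-\delta}\xi)|^2\,dt$, which is of order $|\xi|^{-2\beta-d}$ at high frequencies, as for a Mat\'ern process of smoothness $\beta$. For the Laplace kernel on the line with $\delta=1/2$, the product \eqref{eq-product} telescopes to give $g_m=k$. The KDE is then its own posterior mean, in line with the special role of this kernel in \citet{west1991}.

The frequentist results have limits. The posterior mean has a nonnegative kernel, so it does not exploit smoothness beyond order two. The contraction rate adapts to $s$, but the coverage statements require control of the bias. Finally, Theorems~\ref{thm-rate}--\ref{thm-cover} are proved only for the KDE process. The recursive process smooths early observations more than late ones, so its calibration needs a separate calculation.

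\appendix
\section*{Appendix 1}

\begin{lemma}\label{lem-kernel}
For either process, the densities $g_m$ have the following properties.
\begin{enumerate}[(a)]
\item $\sup_m\int|y|g_m(y)\,dy<\infty$, and for each $0<a<1/\delta$ there is a $C$ with $|\hat g_m(\xi)|\le C(1+|\xi|)^{-a}$ for all $m$ and $\xi$.
\item If $\delta d\le1$, then $g_m\to g$ in $L^1$ and $L^2$.
\item Under \eqref{eq-standing}, $g_m$ and $g$ have mean zero, and $\int(1+|y|^2)|g_m-g|\,dy\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the KDE process; replacing $h_j$ by $h_{j+1}$ affects only constants. The first moment of $g_m$ is at most $\E|Y_1|\sum_{j\ge m}h_j/\{(j+1)h_m\}$, which is bounded by \eqref{eq-potter}. By independence,
\begin{align}\label{eq-product}
\hat g_m(\xi)=\prod_{j\ge m}\Big\{1+\frac{\phi(h_j\xi/h_m)-1}{j+1}\Big\},
\end{align}
and every factor has modulus at most one. Given $\eta\in(0,1)$, the Riemann--Lebesgue lemma provides $R$ with $|\phi(y)|\le\eta$ for $|y|\ge R$. By \eqref{eq-potter}, $h_j|\xi|/h_m\ge R$ for $m\le j\le J=m(c|\xi|/R)^{1/(\delta+\eta)}$. These factors have modulus at most $1-(1-\eta)/(j+1)$, so
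\[
|\hat g_m(\xi)|\le(2m/J)^{1-\eta}=C|\xi|^{-(1-\eta)/(\delta+\eta)}.
\]
Taking $\eta$ small proves (a).

For large $m$, the logarithm of \eqref{eq-product} is $\sum_{j\ge m}\{\phi(h_j\xi/h_m)-1\}/(j+1)+O(1/m)$. As $|\phi(h_j\xi/h_m)-1|\le C|\xi|(j/m)^{-\delta/2}$, dominated convergence gives $\hat g_m\to\psi$. The limit is the characteristic function of $\sum_ie^{-\delta\Gamma_i}Y_i$, where the $\Gamma_i$ are the points of an independent unit Poisson process on $(0,\infty)$. If $\delta d\le1$, part (a) with $a>d/2$ gives convergence in $L^2$, and Scheff\'e's lemma gives convergence in $L^1$.

Under \eqref{eq-standing} both random series are centred. The second moment of $g_m$ is $\E|Y_1|^2\sum_{j\ge m}(j/m)^{-2\delta}/(j+1)$. It tends to $\E|Y_1|^2/(2\delta)$, the second moment of $g$. Another application of Scheff\'e's lemma proves (c).
\end{proof}

We use the Rosenthal--Burkholder inequality in the form of \citet[Theorem 4.1]{pinelis1994}. For a real martingale $S_M$ started at zero with differences $\Delta_m$, and for $q\ge2$,
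\begin{align}\label{eq-pinelis}
\Big\|\sup_M|S_M|\Big\|_{L^q(\bP)}\le C\sqrt q\,\Big\|\sum_m\E[\Delta_m^2\mid\F_{m-1}]\Big\|_{L^{q/2}(\bP)}^{1/2}+Cq\Big\|\sup_m|\Delta_m|\Big\|_{L^q(\bP)},
\end{align}
where $C$ is an absolute constant.

\begin{lemma}\label{lem-moment}
Let $a>d$, and let $r\in(0,(a-d)/2)$ be a noninteger. For $n\ge1$ and $h>0$ put $\eps=(nh^d)^{-1/2}$ and $N(\xi)=n(1+h|\xi|)^a$. For $m$ in an interval of positive integers, let $X_m$ have conditional density $\pi_m$ given $\F_{m-1}$, and let $H_m$ be a nonrandom, real, continuous and integrable function with
\[
|\hat H_m(\xi)|\le\min\{1/m,\,1/N(\xi)\}.
\]
Define $S_M=\sum_{m\le M}\{H_m(\cdot-X_m)-H_m*\pi_m\}$. For $q\ge2$ let $A=\sup_m\langle\pi_m\rangle_{q/2}$ and $R=\eps\{q(1+A+q\eps^2)\}^{1/2}$. There are $C$ and $q_0$, depending only on $a,d,r$, such that
\begin{enumerate}[(a)]
\item $\sum_m\|H_m\|_2^2\le C\eps^2$ and $\sup_m\|H_m\|_\infty\le C\eps^2$;
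\item $\langle\sup_M|S_M|\rangle_q\le CR$;
\item $\{\E\sup_M\|S_M(h\,\cdot)\|_{C^r}^q\}^{1/q}\le Ch^{-d/q}R$ if $q\ge q_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Splitting the sum at $m=N(\xi)$ gives
\begin{align}\label{eq-fourier}
\sum_m|\hat H_m(\xi)|^2\le3/N(\xi),\qquad\sup_m|\hat H_m(\xi)|\le1/N(\xi).
\end{align}
Since $\int d\xi/N(\xi)=C\eps^2$, Plancherel's theorem and Fourier inversion give (a).

Suppose that the two quantities in (a) are at most $w^2$. Apply \eqref{eq-pinelis} at each point of $\R^d$ and take the $L^q$ norm in space. By the inequalities of Minkowski and Young, $\langle\sum_mH_m^2*\pi_m\rangle_{q/2}\le w^2A$. The differences satisfy $\langle\sup_m|\Delta_m|\rangle_q^q\le2^q\sum_m\|H_m\|_q^q\le2^qw^{2q-2}$. Finally, $qw^{2-2/q}=q^{1/q}\sqrt q\,w\,(qw^2)^{1/2-1/q}\le2w\{q(1+qw^2)\}^{1/2}$. Therefore
\begin{align}\label{eq-general}
\Big\langle\sup_M|S_M|\Big\rangle_q\le Cw\{q(1+A+qw^2)\}^{1/2},
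\end{align}
and (b) follows from (a).

For (c), take a Littlewood--Paley decomposition at scale $h$. It consists of real Schwartz functions $\varphi_j$ with $0\le\hat\varphi_j\le1$ and $\sum_{j\ge0}\hat\varphi_j=1$, where $\hat\varphi_0$ is supported in $\{h|\xi|\le2\}$ and $\hat\varphi_j$ in $\{2^{j-1}\le h|\xi|\le2^{j+1}\}$ for $j\ge1$. Integrating \eqref{eq-fourier} over these sets shows that \eqref{eq-general} applies to the functions $\varphi_j*H_m$ with $w^2=C\eps^22^{-j(a-d)}$. Hence
\[
\Big\langle\sup_M|\varphi_j*S_M|\Big\rangle_q\le C2^{-j(a-d)/2}R .
\]
Bernstein's inequalities for band-limited functions, whose constants are uniform in $q$, give
\[
\|S_M(h\,\cdot)\|_{C^r}\le C\sum_j2^{jr}\|\varphi_j*S_M\|_\infty\le Ch^{-d/q}\sum_j2^{j(r+d/q)}\|\varphi_j*S_M\|_q .
\]
Choose $q_0\ge2$ with $r+d/q_0<(a-d)/2$, take $L^q(\bP)$ norms, and sum the geometric series.
\end{proof}

\end{document}
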